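\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\overline{\mathcal{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{\textbf{Regularity for nonlocal filtration equations\\
through finite time extinction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Pablo, Quir\'os and Rodr\'{\i}guez
on the continuity and H\"older continuity of bounded weak solutions, of any
sign, to
\[
\partial_t u+\mathcal{L}\varphi(u)=0\quad\text{in }\R^N\times\R_+,
\]
where $\mathcal{L}$ is a nonlocal operator with a rough symmetric kernel. The
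solution is compared with a barrier that moves down at constant speed, and an
integral measuring the failure of the comparison is shown to vanish in finite
time. No De Giorgi or Moser iteration is needed, and degenerate and
nondegenerate points are treated together. The argument gives continuity for
every continuous and strictly increasing $\varphi$, and H\"older continuity
under a doubling condition.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification.} 35R11, 35B65, 35K55.

\section{Introduction and main result}

This paper concerns the regularity of bounded solutions to the problem
\begin{equation}\label{P}\tag{P}
\partial_t u+\mathcal{L}\varphi(u)=0\quad\text{in }Q:=\R^N\times\R_+,
\qquad u(\cdot,0)=u_0\in L^1(\R^N).
\end{equation}
No sign is imposed on $u$. Formally
$\mathcal{L}f(x)=\text{P.V.}\int(f(x)-f(y))J(x,y)\,dy$, where $J$ is measurable
and, for some $\sigma\in(0,2)$ and $\Lambda>0$,
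\begin{equation}\label{HJ}\tag{$\mathrm{H}_J$}
J(x,y)=J(y,x),\qquad
\frac{\one_{\{|x-y|\le3\}}}{\Lambda|x-y|^{N+\sigma}}\le J(x,y)\le
\frac{\Lambda}{|x-y|^{N+\sigma}}.
\end{equation}
The equation is understood in the weak sense recalled in Section~\ref{s:prel}.

The central result of de Pablo, Quir\'os and Rodr\'{\i}guez
\cite[Theorem~1.2]{PQR} states that bounded weak solutions are continuous in
$Q$ if
\begin{equation}\label{Hphi}\tag{$\mathrm{H}_\varphi$}
\varphi\in C^1(\R),\qquad\varphi(0)=0,\qquad\varphi'(s)>0\quad\text{for }s\ne0,
\end{equation}
and that they are H\"older continuous in $\R^N\times(\tau,\infty)$, $\tau>0$,
if in addition
\begin{equation}\label{Hphi'}\tag{$\mathrm{H}'_\varphi$}
\begin{array}{ll}
\displaystyle C_1\frac{\varphi(r)}r\le\varphi'(s)\le C_2\frac{\varphi(r)}r,
&\quad 0<|r|<1,\ |r|/4<|s|<3|r|,\\[10pt]
\displaystyle\sup_{[A,B]}\varphi'\le D_M\frac{\varphi(B)-\varphi(A)}{B-A},
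&\quad -M\le A<B\le M.
\end{array}
\end{equation}
Our purpose is to give a simpler proof of this theorem. The argument needs less
than these hypotheses. In place of \eqref{Hphi'} we use the following doubling
condition: for some $c_0>0$ and $\gamma\ge1$,
\begin{equation}\label{D}\tag{D}
|\varphi(I')|\ge c_0\Big(\frac{|I'|}{|I|}\Big)^{\gamma}|\varphi(I)|
\qquad\text{for all intervals }I'\subset I\subset[-M,M].
\end{equation}
Here $|\cdot|$ is Lebesgue measure.

\begin{Theorem}\label{main}
Let $J$ satisfy \eqref{HJ}, let $\varphi$ be continuous and strictly
increasing, and let $u$ be a weak solution to \eqref{P} with $|u|\le M$. Then,
for every $\tau>0$:
\begin{itemize}
\item[\rm(a)] $u$ is uniformly continuous in $\R^N\times(\tau,\infty)$.
\item[\rm(b)] If \eqref{D} holds, then $u\in C^\alpha(\R^N\times(\tau,\infty))$
for some $\alpha\in(0,1)$ depending only on $N,\sigma,\Lambda,c_0$ and $\gamma$.
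\end{itemize}
\end{Theorem}

\noindent\emph{Remarks.} (i) Theorem~\ref{main} contains
\cite[Theorem~1.2]{PQR}. Indeed, \eqref{Hphi} makes $\varphi$ strictly
increasing, and the second line of \eqref{Hphi'} implies \eqref{D}; see
Lemma~\ref{l:doubling}. The first line of \eqref{Hphi'} is not needed.

\noindent(ii) The fast diffusion nonlinearities $\varphi(s)=|s|^{m-1}s$,
$0<m<1$, satisfy \eqref{D} with $\gamma=1$, because $|\varphi(I)|$ is
comparable to $|I|(\max_{s\in I}|s|)^{m-1}$.

\noindent(iii) The results of \cite{PQR} on existence, smoothing and large time
behaviour are neither used nor reproved here. Apart from basic analysis, we
only quote the fractional Sobolev embedding.

\medskip

The proof in \cite{PQR} extends the De Giorgi scheme of Caffarelli, Chan and
Vasseur \cite{CCV}, using ideas of Athanasopoulos and Caffarelli \cite{AC}. It
consists of an energy estimate, an iteration over truncation levels, a lemma on
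intermediate values, a second iteration that combines these two lemmas, and
separate scaling arguments at degenerate and nondegenerate points. Singular
equations were treated in \cite{PQR2}, and the Stefan and porous medium
problems in \cite{ACM}. A different method, for nonnegative solutions, appears
in \cite{BFR}. For power nonlinearities, the closest recent results are those
of Kim, Lee and Prasad \cite{KLP} and Li \cite{Li}, which build on techniques
of Liao \cite{Liao1,Liao2}. They also use De Giorgi's iteration, together with
measure estimates and an alternative between solutions close to zero and away
from zero. These two papers allow local solutions and time dependent kernels,
which we do not consider.

We proceed differently. In Section~\ref{s:barrier} we construct a cut-off
function $h$ with $\mathcal{L}h$ bounded above, and we compare $w=\varphi(u)$
with $\psi=h-t/(4T)$ by means of
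\[
Y(t)=\int_{B_1}\int_{u(x,t)}^\infty\big(\psi(x,t)-\varphi(\xi)\big)_+\,d\xi\,dx .
\]
If enough mass jumps into $B_1$ from outside, $Y$ decreases. The motion of the
barrier contributes an absorption term to $Y'$, and Sobolev's inequality turns
this into $Y'\le-cY^\theta$ with $\theta<1$. So $Y$ vanishes in finite time. No
derivative of $\varphi$ enters, and this is why degeneracy plays no role. In
Section~\ref{s:reg} we check, by testing the equation with $h$, that the
required mass is available to either $u$ or its reflection. One induction over
scales then gives the theorem.

Several ingredients are borrowed. The favourable sign of the interaction between
positive and negative parts is exploited in \cite{CCV}. Gaining oscillation
from a barrier and long jumps, while allowing a slow power growth at infinity,
follows Silvestre \cite{Sil}. Gigli and Mosconi \cite{GM} construct cut-off
functions with bounded Laplacian from obstacle problems. Our level set estimate
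for $h$ is a differential form of Stampacchia's method \cite{Sta}; see Tilli
\cite{Til} for differential inequalities as a substitute for iteration in
elliptic regularity. Extinction by absorption is a standard energy method
\cite{ADS}, and time dependent levels are used in \cite{KW,Liao2,Li} to absorb
tails. The convexity argument for the time derivative is that of Alt and
Luckhaus \cite{AL}, weighted mass estimates appear in \cite{BV}, and the
cylinders are intrinsic in the sense of DiBenedetto \cite{DiB}. What we believe
to be new is the combination of these ideas in Lemma~\ref{l:pos}, a positivity
estimate that is uniform in the nonlinearity.

\section{Preliminaries}\label{s:prel}

Throughout, $c$ and $C$ are positive constants depending only on $N$, $\sigma$
and $\Lambda$. We write $B_r=\{|x|<r\}$ and $f=f_+-f_-$. After changing
$\varphi$ outside $[-M,M]$, we may assume that it is an increasing
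homeomorphism of $\R$. We put $\beta=\varphi^{-1}$ and $w=\varphi(u)$.

The bilinear form and the energy associated with $J$ are
\[
\E(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))J(x,y)\,dxdy,\qquad\EE(f)=\E(f,f).
\]
They do not change if constants are added to $f$ or $g$. If $f$ and $g$ have
finite energy, inspection of the integrands gives
\begin{gather}
\EE(f_+)\le\E(f,f_+)\le\EE(f),\label{trunc}\\
\E(f,g)=-\int g(x)\int f(y)J(x,y)\,dy\,dx\qquad\text{if }fg=0.\label{disj}
\end{gather}
The last integral converges absolutely, since at most one of $f(y)g(x)$ and
$f(x)g(y)$ is nonzero.

As in \cite{PQR}, a \emph{weak solution} to \eqref{P} is a function
$u\in C([0,\infty);L^1(\R^N))$ with $u(\cdot,0)=u_0$ and
$w\in L^2_{\rm loc}((0,\infty);\dot{\mathcal{H}}_{\mathcal L})$, such that
$\iint_Qu\,\partial_t\zeta=\int_0^\infty\E(w,\zeta)\,dt$ for all
$\zeta\in C_c^\infty(Q)$. Here $\dot{\mathcal{H}}_{\mathcal L}$ is the closure
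of $C_c^\infty(\R^N)$ for the seminorm $\EE^{1/2}$.

We shall use only the following properties. Call $u$ a \emph{solution on} a
compact time interval $S$ if $u$ is bounded, $u\in C(S;L^1_{\rm loc}(\R^N))$,
$\int_S\EE(w)\,dt<\infty$, and
\begin{equation}\label{weak}
\int\big(u(\cdot,t_2)-u(\cdot,t_1)\big)\zeta=-\int_{t_1}^{t_2}\E(w(\cdot,t),\zeta)\,dt
\end{equation}
for all $t_1,t_2\in S$ and all compactly supported $\zeta\in H^{\sigma/2}(\R^N)$.
A bounded weak solution is a solution on every $S\subset(0,\infty)$. To see
this, take test functions of product form and then use mollification, noting
that $\EE(\zeta)\le C\|\zeta\|^2_{H^{\sigma/2}}$. Bounds on solutions are meant
for every $t$ and almost every $x$.

This class is invariant under scaling. Given $0<r\le1$, $a\in\R$ and $d\ne0$,
let $\omega=\varphi(a+d)-\varphi(a)$. Then
\begin{equation}\label{scal}
\widetilde u(x,t)=\frac1d\Big(u\big(x_0+rx,\,t_0+\tfrac{r^\sigma d}{\omega}\,t\big)-a\Big)
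\end{equation}
is a solution for the nonlinearity and the kernel
\[
\widetilde\varphi(s)=\frac{\varphi(a+ds)-\varphi(a)}\omega,\qquad
\widetilde J(x,y)=r^{N+\sigma}J(x_0+rx,x_0+ry).
\]
The new kernel satisfies \eqref{HJ} with the same $\Lambda$. The new
nonlinearity is \emph{normalized}, meaning that $\widetilde\varphi(0)=0$ and
$\widetilde\varphi(1)=1$.

Let $X$ be the space of functions in $L^2(\R^N)$ that have finite energy and
vanish outside $B_1$. We use Sobolev's inequality in the following form.

\begin{Lemma}\label{l:sob}
On $X$, the norm $\EE^{1/2}$ is equivalent to that of $H^{\sigma/2}(\R^N)$.
There is $p=p(N,\sigma)\in(1/2,1)$ such that, for $v\in X$ and $0\le z\le1$
measurable,
\begin{equation}\label{sob}
\int_{B_1}zv\le C\Big(\int_{B_1}z\Big)^p\,\EE(v)^{1/2}.
\end{equation}
\end{Lemma}

\noindent\emph{Proof.} The pairs $x\in B_1$, $y\in B_2\setminus B_1$ give
$\EE(v)\ge c\|v\|_2^2$. In the squared Gagliardo seminorm of $v$, the pairs
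with $|x-y|\le3$ contribute at most $C\,\EE(v)$, and the others at most
$C\|v\|_2^2$. Together with the upper bound on $J$, this proves the
equivalence. Now $H^{\sigma/2}(\R^N)$ embeds in $L^q(\R^N)$ for some $q>2$
\cite[Section~6]{DPV}. H\"older's inequality gives \eqref{sob} with $p=1-1/q$.
\qed

From now on $\theta=1/(p+\frac12)$. Note that $\theta<1$ and $p\theta<1$.

\begin{Lemma}\label{l:ode}
Let $y\ge0$ be nonincreasing on $[0,T]$, with $y'\le-Ky^\theta$ almost
everywhere. If $y(0)^{1-\theta}\le(1-\theta)KT$, then $y(T)=0$.
\end{Lemma}

\noindent\emph{Proof.} Otherwise $y^{1-\theta}$ is positive and nonincreasing,
with derivative at most $-(1-\theta)K$ almost everywhere. Then
$y(T)^{1-\theta}\le y(0)^{1-\theta}-(1-\theta)KT\le0$, a contradiction.
\qed

We finally justify Remark~(i).

\begin{Lemma}\label{l:doubling}
Condition \eqref{Hphi} and the second line of \eqref{Hphi'} imply \eqref{D}.
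\end{Lemma}

\noindent\emph{Proof.} Put $D=D_M\ge1$ and $1/\gamma=\log_2\frac{2D}{2D-1}$. If
$I'\subset I\subset[-M,M]$ and $|I\setminus I'|\le|I|/(2D)$, then
$\int_{I\setminus I'}\varphi'\le\frac12|\varphi(I)|$, so that
$|\varphi(I')|\ge\frac12|\varphi(I)|$. An arbitrary subinterval $I'$ is reached
from $I$ in at most $1+\gamma\log_2(|I|/|I'|)$ steps of this kind. This gives
\eqref{D} with $c_0=1/2$.
\qed

\section{A barrier and a positivity lemma}\label{s:barrier}

For a rough kernel, $\mathcal{L}\eta$ may be unbounded even if $\eta$ is
smooth. We obtain a cut-off function suited to $\mathcal{L}$ by pushing a
membrane against $\eta$ from below with a large constant force.

\begin{Lemma}\label{l:barrier}
There are $\lambda=\lambda(N,\sigma,\Lambda)>0$ and $h\in X$ such that
$\frac12\one_{B_{1/2}}\le h\le\one_{B_1}$ and
\begin{equation}\label{sub}
\E(h,\zeta)\le\lambda\int_{B_1}\zeta\qquad
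\text{for every bounded }\zeta\ge0\text{ of finite energy.}
\end{equation}
\end{Lemma}

\noindent\emph{Proof.} Fix a Lipschitz function $\eta$ with
$\one_{B_{1/2}}\le\eta\le\one_{B_1}$. For $\lambda>0$, let $h$ minimize
$\frac12\EE(f)-\lambda\int f$ over the closed convex set
$\{f\in X:0\le f\le\eta\}$. For $s>0$ the function $(h-s\zeta)_+$ belongs to
this set. By \eqref{trunc},
\[
\tfrac12\EE(h)-\lambda\int_{B_1}h\le\tfrac12\EE(h-s\zeta)-\lambda\int_{B_1}(h-s\zeta),
\]
and \eqref{sub} follows on letting $s\to0$.

It remains to bound $h$ from below. For $k\ge0$ put
\[
v_k=(\eta-h-k)_+,\qquad A_k=\{v_k>0\}\subset B_1,\qquad
y(k)=\int v_k=\int_k^\infty|A_l|\,dl .
\]
The functions $h+sv_k$, $0<s\le1$, are admissible, so
$\E(h,v_k)\ge\lambda y(k)$. Using \eqref{trunc} again,
\[
\EE(v_k)+\lambda y(k)\le\E(\eta-h,v_k)+\E(h,v_k)=\E(\eta,v_k)
\le C|A_k|^{1/2}\,\EE(v_k)^{1/2}.
\]
The last step is the Cauchy--Schwarz inequality: only pairs with a point in
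$A_k$ contribute, and the integral of $(\eta(x)-\eta(\cdot))^2J(x,\cdot)$ is at
most $C$. Hence $\EE(v_k)\le C|A_k|$ and $y(0)\le C/\lambda$. Now \eqref{sob}
with $z=\one_{A_k}$ gives $y(k)\le C|A_k|^{1/\theta}$, that is,
$y'\le-cy^\theta$ almost everywhere. If $\lambda$ is large,
Lemma~\ref{l:ode} yields $y(1/2)=0$. This means that $h\ge\eta-1/2$.
\qed

We keep this value of $\lambda$. The next lemma is the main step. It says that
a solution which receives enough mass from outside a ball becomes positive
inside it, after a time that does not depend on the normalized nonlinearity.

\begin{Lemma}\label{l:pos}
There is $T=T(N,\sigma,\Lambda)>0$ with the following property. Let $\varphi$
be normalized, and let $u$ be a solution on $[0,T]$ such that
\begin{equation}\label{source}
u(x,t)\ge0,\qquad\int_{|y|\ge1}w(y,t)J(x,y)\,dy\ge\lambda
\qquad\text{in }B_1\times[0,T].
\end{equation}
Then $w(\cdot,T)\ge1/4$ in $B_{1/2}$.
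\end{Lemma}

\noindent\emph{Proof.} Let $\psi(x,t)=h(x)-t/(4T)$, with $T$ to be chosen, and
define
\[
G(a,b)=\int_a^\infty(b-\varphi(\xi))_+\,d\xi,\qquad Y(t)=\int_{B_1}G(u,\psi)\,dx .
\]
The function $G$ is convex in each variable separately, with
$\partial_aG=-(b-\varphi(a))_+$ and $\partial_bG=(\beta(b)-a)_+$. Accordingly,
we put
\[
v=(\psi-w)_+\one_{B_1},\qquad z=(\beta(\psi)-u)_+\one_{B_1}.
\]
In $B_1$ we have $u\ge0$ and $\psi\le1$. Therefore $0\le v,z\le1$ and
\begin{equation}\label{Yzv}
0\le Y\le\int_{B_1}zv\le|B_1|.
\end{equation}
Since $\psi\le0$ outside $B_1$, we have $v=(\psi-w_+)_+$ in all of $\R^N$. In
particular $v\in L^2(0,T;X)$.

\smallskip
\noindent\textsc{The diffusion term.} Write $w=\psi-v+P$. In $B_1$ we have
$P=(w-\psi)_+\ge0$, and outside $B_1$ we have $P=w-\psi\ge w$. Also $Pv=0$. So
\eqref{disj} and \eqref{source} give $\E(P,v)\le-\lambda\int v$, while
\eqref{sub} gives $\E(\psi,v)=\E(h,v)\le\lambda\int v$. Adding these, we obtain
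\begin{equation}\label{diff}
\E(w,v)\le-\EE(v)\qquad\text{for almost every }t.
\end{equation}

\noindent\textsc{The time derivative.} We omit the variable $x$. For $0<s<t$,
convexity in each variable gives, in $B_1$,
\begin{align*}
G(u(t),\psi(t))-G(u(t-s),\psi(t))&\le-v(t)\big(u(t)-u(t-s)\big),\\
G(u(t-s),\psi(t))-G(u(t-s),\psi(t-s))&\le-\frac s{4T}\big(\beta(\psi(t))-u(t-s)\big)_+ .
\end{align*}
Add these inequalities, integrate over $B_1$, and use \eqref{weak} with
$\zeta=v(t)$. For almost every $t>s$ we get
\[
\frac{Y(t)-Y(t-s)}s\le\E\Big(\frac1s\int_{t-s}^tw,\;v(t)\Big)
-\frac1{4T}\int_{B_1}\big(\beta(\psi(t))-u(t-s)\big)_+ .
\]
Now integrate over $(t_1,t_2)$, $0<t_1<t_2\le T$, and let $s\to0$. The time
averages of $w$ converge to $w$ in the seminorm
$(\int_{t_1}^{t_2}\EE(\cdot)\,dt)^{1/2}$. Moreover $u\in C([0,T];L^1(B_1))$,
and so $Y$ is continuous on $[0,T]$. In view of \eqref{diff}, we arrive at
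\begin{equation}\label{decay}
Y(t_2)-Y(t_1)\le-\int_{t_1}^{t_2}\mathcal{D}\,dt,\qquad
\mathcal{D}:=\EE(v)+\frac1{4T}\int_{B_1}z .
\end{equation}

\noindent\textsc{Extinction.} By \eqref{Yzv} and \eqref{sob},
\[
Y\le C(4T\mathcal{D})^p\,\mathcal{D}^{1/2}\le CT^p\mathcal{D}^{1/\theta}.
\]
Thus \eqref{decay} shows that $Y$ is nonincreasing and that
$Y'\le-cT^{-p\theta}Y^\theta$ almost everywhere. Since $p\theta<1$, we can fix
$T$ so large that $|B_1|^{1-\theta}\le(1-\theta)cT^{1-p\theta}$. Then
$Y(T)=0$ by Lemma~\ref{l:ode}. Hence $w(\cdot,T)\ge h-1/4$ in $B_1$, and the
result follows.
\qed

\section{Regularity. Proof of Theorem~\ref{main}}\label{s:reg}

The only information on $\varphi$ that we need is that a substantial part of an
interval has a substantial image. Given a function $\mu:(0,1)\to(0,\infty)$, we
say that a compact interval $I$ is \emph{$\mu$-regular} if
\[
|\varphi(I')|\ge\mu(s)|\varphi(I)|\qquad
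\text{for all }s\in(0,1)\text{ and all intervals }I'\subset I\text{ with }|I'|\ge s|I|.
\]
This property is preserved by the scaling \eqref{scal}. We first prove the
reduction of the oscillation in a normalized cylinder.

\begin{Lemma}\label{l:osc}
There are $\kappa,\delta,\rho,\varepsilon\in(0,1)$, depending only on
$N,\sigma,\Lambda$ and $\mu$, with $\rho^\sigma\le1/4$, such that the following
holds. Let $\varphi$ be normalized, with $[0,1]$ $\mu$-regular. Let $u$ be a
solution on $[-2\kappa,0]$ which satisfies, at all times,
\begin{equation}\label{tail}
0\le u\le1\quad\text{in }B_2,\qquad
\int_{|y|\ge2}\frac{\dist(w(y,t),[0,1])}{|y|^{N+\sigma}}\,dy\le\delta .
\end{equation}
Then either $w\ge\varepsilon$ in $B_{2\rho}\times[-\kappa,0]$, or
$w\le1-\varepsilon$ in $B_{2\rho}\times[-\kappa,0]$.
\end{Lemma}

\noindent\emph{Proof.} Let $H=\int h\ge\frac12|B_{1/2}|$. The hypotheses are
unchanged if we replace $u$ and $w$ by $1-u$ and $1-w$, which is \eqref{scal}
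with $a=1$, $d=-1$. So we may assume that $\int u(\cdot,-2\kappa)h\ge H/2$. We
show that the first alternative then holds.

By \eqref{tail} and \eqref{HJ},
\begin{equation}\label{neg}
\int w_-(y,t)J(x,y)\,dy\le C\delta\qquad\text{for }x\in B_1 .
\end{equation}
Hence \eqref{sub} and \eqref{disj} give
$\E(w,h)=\E(w_+,h)-\E(w_-,h)\le(\lambda+C\delta)|B_1|\le C$. Taking $\zeta=h$ in
\eqref{weak}, we can therefore fix $\kappa=\kappa(N,\sigma,\Lambda)$ so small
that $\int u(\cdot,t)h\ge H/4$ for $-2\kappa\le t\le0$. In $B_1$ we have
$u\le\frac18+w/\mu(\frac18)$, because $w\ge\mu(\frac18)$ wherever $u>\frac18$.
Consequently
\[
\int_{B_1}w(\cdot,t)\ge\int w(\cdot,t)h\ge\tfrac18\mu(\tfrac18)H
\ge\tfrac1{16}\mu(\tfrac18)|B_{1/2}|=:m_0 .
\]

This mass feeds every small ball. Indeed, $J\ge c$ in $B_1\times B_1$, so
\eqref{neg} yields, for $0<r<1$, $x\in B_r$ and $-2\kappa\le t\le0$,
\begin{equation}\label{feed}
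\int_{|y|\ge r}w(y,t)J(x,y)\,dy\ge c(m_0-|B_r|)-C\delta\ge\frac{cm_0}2=:F,
\end{equation}
provided $\delta$ and $r$ are small in terms of $m_0$. Fix such a $\delta$.
Then fix $s\in(0,1)$ with $T\lambda s/F\le\kappa$, and finally $r$ so small
that, in addition,
\[
\omega:=Fr^\sigma/\lambda\le\mu(s),\qquad r^\sigma\le1/4 .
\]
Since $\varphi(s)\ge\mu(s)$, we have $d:=\beta(\omega)\le s$.

Apply the scaling \eqref{scal} with these $r$ and $d$, and with $a=0$, $x_0=0$.
The integral in \eqref{feed} is multiplied by $r^\sigma/\omega=\lambda/F$, so
\eqref{feed} becomes the second condition in \eqref{source}. A time interval of
length $T$ in the new variables has length
$Tr^\sigma d/\omega\le T\lambda s/F\le\kappa$ in the old ones. We may thus
apply Lemma~\ref{l:pos} on the interval of this length that ends at any given
$t\in[-\kappa,0]$. It gives $w(\cdot,t)\ge\omega/4$ in $B_{r/2}$. Take
$\varepsilon=\omega/4$ and $\rho=r/4$.
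\qed

The theorem follows by applying this lemma at successive scales. The height of
each cylinder is determined by the mean slope of $\varphi$ on the current range
of $u$.

\medskip
\noindent\emph{Proof of Theorem~\ref{main}.} \textsc{Choice of constants.} Let
$\mu$ be given, and take $\kappa,\delta,\rho,\varepsilon$ from
Lemma~\ref{l:osc}. By dominated convergence, we can choose $\chi\in(0,\sigma)$
so small that, with $\nu=\rho^\chi$,
\begin{equation}\label{chi}
1-\nu<\min\{\varepsilon,\tfrac12,\mu(\tfrac12)\},\qquad
\int_{|y|\ge2}\frac{(|y|/(2\rho))^\chi-1}{|y|^{N+\sigma}}\,dy\le\delta .
\end{equation}
Let $I_0=[-M,M]$, where we may assume $M>0$, and let $\omega_0=|\varphi(I_0)|$.
Fix $r_0\le1$ with $2\kappa r_0^\sigma|I_0|/\omega_0<\tau$. Put
$r_n=\rho^nr_0$ and $\omega_n=\nu^n\omega_0$.

\smallskip
\noindent\textsc{Nested cylinders.} Let $x_0\in\R^N$ and $t_0\ge\tau$. We
construct compact intervals $I_0\supset I_1\supset\cdots$ such that
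$|\varphi(I_n)|=\omega_n$ and
\begin{equation}\label{nested}
u\in I_n\quad\text{in }Q_n:=B_{2r_n}(x_0)\times[t_0-2\kappa\ell_n,t_0],
\qquad\ell_n:=\frac{r_n^\sigma|I_n|}{\omega_n}.
\end{equation}
The construction continues as long as the last interval is $\mu$-regular. Note
that \eqref{nested} holds for $n=0$, and that nested intervals automatically
satisfy $\ell_{n+1}\le\rho^\sigma\nu^{-1}\ell_n\le\ell_n/2$.

Suppose that $I_0,\dots,I_n$ have been found and that $I_n=[a,a+d]$ is
$\mu$-regular. Apply \eqref{scal} with $r=r_n$, and write
$\widetilde w=\widetilde\varphi(\widetilde u)$. Then $0\le\widetilde u\le1$ in
$B_2\times[-2\kappa,0]$. If $2\rho^{1-j}\le|y|<2\rho^{-j}$ for some $j\ge1$,
and $-2\kappa\le t\le0$, the value of $u$ at the corresponding point lies in
$I_{n-j}$, or in $I_0$ if $j>n$. Since this interval contains $I_n$,
\[
\dist(\widetilde w(y,t),[0,1])\le\nu^{-j}-1\le(|y|/(2\rho))^\chi-1 .
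\]
So \eqref{tail} holds, by \eqref{chi}. Lemma~\ref{l:osc} shows that, in
$B_{2\rho}\times[-\kappa,0]$, the function $\widetilde w$ takes its values in
one of the two intervals $[1-\nu,1]$ and $[0,\nu]$. Let $I_{n+1}$ be the
corresponding subinterval of $I_n$. As $2\kappa\ell_{n+1}\le\kappa\ell_n$, we
obtain \eqref{nested} for $n+1$.

The cylinders shrink at most geometrically. Indeed, the image of the interval
$I_n\setminus I_{n+1}$ has length $(1-\nu)\omega_n<\mu(\frac12)\omega_n$. Hence
$|I_{n+1}|\ge|I_n|/2$, and $\ell_{n+1}\ge\rho^\sigma\ell_n/2$. It follows that
\begin{equation}\label{size}
Q_n\supset B_{R_0b^n}(x_0)\times[t_0-R_0b^n,t_0],\qquad b=\min\{\rho,\rho^\sigma/2\},
\end{equation}
where $R_0=\min\{2r_0,2\kappa\ell_0\}$ does not depend on $(x_0,t_0)$.

\smallskip
\noindent\textsc{Continuity.} Given $0<e<2M$, let
\[
\mu(s)=\frac1{\omega_0}\min\{|\varphi(I')|:I'\subset I_0\text{ an interval},\ |I'|=se\}.
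\]
This is positive because $\varphi$ is continuous and strictly increasing. Every
interval $I\subset I_0$ with $|I|\ge e$ is $\mu$-regular and satisfies
$|\varphi(I)|\ge\mu(\frac12)\omega_0$. Choose $n_0$ with
$\nu^{n_0}<\mu(\frac12)$. The construction then reaches an interval with
$|I_n|<e$ for some $n\le n_0$. By \eqref{nested} and \eqref{size}, the
essential oscillation of $u$ is less than $e$ in
$B_R(x_0)\times[t_0-R,t_0]$, where $R=R_0b^{n_0}$ is the same for all
$x_0\in\R^N$ and $t_0\ge\tau$. Since $e$ is arbitrary, $u$ has a uniformly
continuous representative in $\R^N\times(\tau,\infty)$. This proves (a).

\smallskip
\noindent\textsc{H\"older continuity.} If \eqref{D} holds, every subinterval of
$I_0$ is $\mu$-regular with $\mu(s)=c_0s^\gamma$, so the construction never
stops. Applying \eqref{D} to $I_n\subset I_0$, we get
\[
|I_n|\le2Mc_0^{-1/\gamma}\nu^{n/\gamma}=2Mc_0^{-1/\gamma}(b^n)^\alpha,\qquad
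\alpha=\frac{\log\nu}{\gamma\log b}\in(0,1).
\]
Two points of $\R^N\times(\tau,\infty)$ at distance less than $R_0b^n$ lie, by
\eqref{size}, in the cylinder $Q_n$ associated with the later of the two. The
values of $u$ at these points therefore differ by at most $|I_n|$. As $u$ is
bounded, this proves (b).
\qed

\begin{thebibliography}{99}

\bibitem{AL} Alt, H.\,W.; Luckhaus, S. \emph{Quasilinear elliptic-parabolic
differential equations.} Math. Z. 183 (1983), 311--341.

\bibitem{ADS} Antontsev, S.\,N.; D\'{\i}az, J.\,I.; Shmarev, S. ``Energy methods
for free boundary problems''. Birkh\"auser, Boston, 2002.

\bibitem{AC} Athanasopoulos, I.; Caffarelli, L.\,A. \emph{Continuity of the
temperature in boundary heat control problems.} Adv. Math. 224 (2010), 293--315.

\bibitem{ACM} Athanasopoulos, I.; Caffarelli, L.; Milakis, E. \emph{The
two-phase Stefan problem with anomalous diffusion.} \texttt{arXiv:2111.15600}.

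\bibitem{BFR} Bonforte, M.; Figalli, A.; Ros-Oton, X. \emph{Infinite speed of
propagation and regularity of solutions to the fractional porous medium
equation in general domains.} Comm. Pure Appl. Math. 70 (2017), 1472--1508.

\bibitem{BV} Bonforte, M.; V\'azquez, J.\,L. \emph{Quantitative local and global
a priori estimates for fractional nonlinear diffusion equations.} Adv. Math.
250 (2014), 242--284.

\bibitem{CCV} Caffarelli, L.; Chan, C.\,H.; Vasseur, A. \emph{Regularity theory
for parabolic nonlinear integral operators.} J. Amer. Math. Soc. 24 (2011),
849--869.

\bibitem{PQR} de Pablo, A.; Quir\'os, F.; Rodr\'{\i}guez, A. \emph{Nonlocal
filtration equations with rough kernels.} Nonlinear Anal. 137 (2016), 402--425.
\texttt{arXiv:1509.09143}.

\bibitem{PQR2} de Pablo, A.; Quir\'os, F.; Rodr\'{\i}guez, A. \emph{Regularity
theory for singular nonlocal diffusion equations.} Calc. Var. Partial
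Differential Equations 57 (2018). \texttt{arXiv:1710.02303}.

\bibitem{DiB} DiBenedetto, E. ``Degenerate parabolic equations''. Springer, New
York, 1993.

\bibitem{DPV} Di Nezza, E.; Palatucci, G.; Valdinoci, E. \emph{Hitchhiker's
guide to the fractional Sobolev spaces.} Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{GM} Gigli, N.; Mosconi, S. \emph{The abstract Lewy--Stampacchia
inequality and applications.} \texttt{arXiv:1401.4911}.

\bibitem{KW} Kassmann, M.; Weidner, M. \emph{The parabolic Harnack inequality
for nonlocal equations.} Duke Math. J. 173 (2024).

\bibitem{KLP} Kim, K.; Lee, H.-S.; Prasad, H. \emph{Local H\"older regularity
for nonlocal porous media and fast diffusion equations with general kernel.}
\texttt{arXiv:2504.15735}.

\bibitem{Li} Li, Z. \emph{Continuity of solutions to nonlocal nonlinear
diffusion equations.} \texttt{arXiv:2611.11235}.

\bibitem{Liao1} Liao, N. \emph{H\"older regularity for parabolic fractional
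$p$-Laplacian.} Calc. Var. Partial Differential Equations 63 (2024).
\texttt{arXiv:2205.10111}.

\bibitem{Liao2} Liao, N. \emph{On the modulus of continuity of solutions to
nonlocal parabolic equations.} \texttt{arXiv:2401.01816}.

\bibitem{Sil} Silvestre, L. \emph{H\"older estimates for solutions of
integro-differential equations like the fractional Laplace.} Indiana Univ.
Math. J. 55 (2006), 1155--1174.

\bibitem{Sta} Stampacchia, G. \emph{Le probl\`eme de Dirichlet pour les
\'equations elliptiques du second ordre \`a coefficients discontinus.} Ann.
Inst. Fourier 15 (1965), 189--258.

\bibitem{Til} Tilli, P. \emph{Remarks on the H\"older continuity of solutions
to elliptic equations in divergence form.} Calc. Var. Partial Differential
Equations 25 (2006), 395--401.

\end{thebibliography}
\end{document}
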